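\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{maintheorem}{Theorem}
\newtheorem{maincoro}[maintheorem]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbf P}
\newcommand{\bE}{\mathbf E}
\newcommand{\one}{\mathbf 1}
\newcommand{\tz}{\tilde z}
\renewcommand{\epsilon}{\varepsilon}

\title[A short proof for the maximum of periodic BBM]
{A short proof of convergence for the maximum of Branching Brownian motion in a periodic environment}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
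Lubetzky, Thornett and Zeitouni identified the limiting laws of the centered maximum of Branching Brownian motion (BBM) whose branching rate is a periodic function of position. We give a short, self-contained proof of their theorem. It requires the tail of the maximum only at distance of order $\sqrt t$ beyond the front, and only to leading order. We obtain this tail from an exact identity for Laplace transforms of the solution to the F-KPP equation. The proof uses no ballot theorem beyond the reflection principle, no local limit theorem, no second moment method, and no prior result on tightness or on pulsating waves.
\end{abstract}

\maketitle

\section{Introduction}

Branching Brownian motion (BBM) is a system of particles that move as independent Brownian motions and split in two at random times. Write $\cN_t$ for the population at time $t$, $X_t^{(v)}$ for the position of $v\in\cN_t$, and $M_t=\max_{v\in\cN_t}X_t^{(v)}$. When the splitting rate is $1$, the law of $M_t$ is governed by the F-KPP equation, as observed by McKean~\cite{McKean}. Bramson~\cite{Bramson} proved that $M_t-\sqrt2\,t+\frac3{2\sqrt2}\log t$ converges in law, and Lalley and Sellke~\cite{LS} expressed the limit as a Gumbel law with a random shift, determined by the derivative martingale.

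In a periodic environment, a particle located at $x$ splits at rate $g(x)$, where $g\in C^1(\R)$ is strictly positive and $1$-periodic. The associated equation is
\begin{equation}\label{eq:kpp}
\partial_tu=\tfrac12\partial_x^2u+g(x)\,u(1-u)\,,
\end{equation}
and traveling waves give way to pulsating ones (see~\cite{BH}). To describe the speed, let $\gamma(\lambda)$ be the principal eigenvalue of
\begin{equation}\label{eq:eigen}
\tfrac12\psi_{xx}+\lambda\psi_x+\big(\tfrac12\lambda^2+g\big)\psi=\gamma(\lambda)\psi
\end{equation}
on $1$-periodic functions, and let $\psi(\cdot,\lambda)>0$ be its eigenfunction of mean $1$. Let $\lambda^*$ be the minimizer of $\gamma(\lambda)/\lambda$ over $\lambda>0$ (see Lemma~\ref{lem:eigen}), and set
\[
\gamma^*=\gamma(\lambda^*)\,,\qquad v^*=\frac{\gamma^*}{\lambda^*}\,,\qquad m_t=v^*t-\frac3{2\lambda^*}\log t\,.
\]
Tightness of $M_t-m_t$ follows from the work of Hamel, Nolen, Roquejoffre and Ryzhik~\cite{HNRR}. The limiting laws were found by Lubetzky, Thornett and Zeitouni~\cite[Thm.~1]{LTZ}, and our purpose is to give a simpler proof of their result. We write $\P^x$ for the law of the process started from one particle at $x$.

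\begin{maintheorem}\label{thm:main}
Let $g\in C^1(\R)$ be strictly positive and $1$-periodic. There are a random variable $\Theta$, almost surely in $(0,\infty)$, and a positive, continuous, $1$-periodic function $\nu$ such that, for every $x\in\R$,
\[
\lim_{t\to\infty}\,\sup_{y\in\R}\Big|\P^x\big(M_t\le m_t+y\big)-\E^x\Big[\exp\big(-\Theta\,\nu(m_t+y)e^{-\lambda^*y}\big)\Big]\Big|=0\,.
\]
Hence $M_{t_n}-m_{t_n}$ converges in distribution whenever $t_n\to\infty$ and the fractional part of $m_{t_n}$ does not depend on $n$.
\end{maintheorem}

\noindent Here $\Theta$ is the almost sure limit of the derivative martingale (Lemma~\ref{lem:mart}), and $\nu$ is given by \eqref{eq:kappa} and~\eqref{eq:nu}. As in~\cite{LTZ}, convergence to a single pulsating wave follows.

\begin{maincoro}\label{cor:wave}
Let $u$ solve \eqref{eq:kpp} with $u(0,x)=\one_{\{x>0\}}$, and put
\[
U(t,x)=1-\E^x\big[\exp\big(-\nu(0)e^{\gamma^*t}\Theta\big)\big]\,.
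\]
Then $U$ solves \eqref{eq:kpp}, $U(t+1/v^*,x)=U(t,x+1)$, and
\[
\lim_{t\to\infty}\,\sup_{x\in\R}\big|u(t,x)-U(m_t/v^*,x)\big|=0\,.
\]
\end{maincoro}

\noindent The substitutions $u\mapsto1-u$ and $x\mapsto-x$ turn this into \cite[Cor.~2]{LTZ}.

The only earlier proof of Theorem~\ref{thm:main} that we know of is the one in~\cite{LTZ}. Like the proofs for branching random walks~\cite{Aidekon,BDZ}, it finds the sharp asymptotics of $\P^x(M_t>m_t+y)$ as $t\to\infty$ and then $y\to\infty$. That takes sharp ballot theorems, curved barriers, and first and second moment estimates on stopping lines. We avoid this regime by cutting the process at time $\epsilon t$, with $\epsilon\to0$ slowly. The relevant particles then lie at distance of order $\sqrt{\epsilon t}$ from the front, so a leading-order estimate on the scale $\sqrt t$ suffices, and logarithmic errors in position do no harm. On that scale the tail can be identified by compactness and a Laplace transform.

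Several ingredients have precedents. That the scale $\sqrt t$ determines the front is the principle behind the proof of Bramson's theorem by Nolen, Roquejoffre and Ryzhik~\cite{NRR}, the work closest in spirit to ours. They treat constant $g$, and descend to the front through barriers at an intermediate scale and a matching with the traveling wave. For constant $g$ the tail on the scale $\sqrt t$ is known; see~\cite{NRR,Chataignier}. The identity \eqref{eq:identity} is a periodic form of the relation of Brunet and Derrida~\cite{BD} and Berestycki, Brunet and Derrida~\cite{BBD}, which Brunet~\cite{Brunet} used on both sides of the critical parameter, as we do. The tilt \eqref{eq:tilt} appears in~\cite{LTZ}, and the cutting argument goes back to~\cite{LS}. Convergence and positivity of the periodic derivative martingale are due to Ren, Song and Yang~\cite{RSY}; we include a short proof.

The paper is organized as follows. Section~\ref{sec:prelim} lists the textbook facts that we use and proves three elementary lemmas. Section~\ref{sec:tail} establishes the tail estimate, Proposition~\ref{prop:tail}. Section~\ref{sec:main} deduces Theorem~\ref{thm:main} and Corollary~\ref{cor:wave}.

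\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants whose values may vary. Unless stated otherwise they depend only on $g$. We write $f_1\asymp f_2$ if $c\le f_1/f_2\le C$, and $y_\pm=\max(\pm y,0)$. Besides basic stochastic calculus~\cite{RY}, we use three standard facts.

\begin{enumerate}
\item[(a)] The principal eigenvalue in \eqref{eq:eigen} is simple, and $\lambda\mapsto(\gamma(\lambda),\psi(\cdot,\lambda))$ is analytic with values in $\R\times C^2(\R/\Z)$; see \cite[Ch.~VII]{Kato}.
\item[(b)] (Many-to-One Lemma; see~\cite{HR}.) If $B$ is a Brownian motion started at $x$ and $\Phi\ge0$ is a measurable functional of paths on $[0,s]$, then
\[
\E^x\sum_{v\in\cN_s}\Phi\big(X^{(v)}\big)=\bE\Big[e^{\int_0^sg(B_r)\,dr}\,\Phi(B)\Big]\,,
\]
where $X^{(v)}$ is the ancestral path of $v$.
\item[(c)] (McKean's representation~\cite{McKean}.) For measurable $\varphi:\R\to[0,1]$, the $[0,1]$-valued solution of \eqref{eq:kpp} with initial data $\varphi$ is
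\[
u(t,x)=1-\E^x\prod_{v\in\cN_t}\big(1-\varphi(X_t^{(v)})\big)\,.
\]
It is classical for $t>0$ and satisfies $|\partial_xu|\le C$ for $t\ge1$. It lies above any $[0,1]$-valued classical subsolution with initial data $\varphi$; see~\cite{Lieberman}.
\end{enumerate}

\subsection{Eigenfunctions and tilting}
Let $L=\frac12\partial_x^2+g$, and define
\[
h_\lambda(x)=e^{\lambda x}\psi(x,\lambda)\,,\qquad
\chi_\lambda=\partial_\lambda\log h_\lambda\,,\qquad
\cA_\lambda=\tfrac12\partial_x^2+(\log h_\lambda)'\,\partial_x\,.
\]
Then $\chi_\lambda(x)-x$ is periodic, and \eqref{eq:eigen} gives, for $G\in C^2$,
\begin{equation}\label{eq:conj}
Lh_\lambda=\gamma(\lambda)h_\lambda\,,\qquad L(h_\lambda G)=h_\lambda\big(\gamma(\lambda)+\cA_\lambda\big)G\,.
\end{equation}

\begin{lemma}\label{lem:eigen}
The function $\gamma$ is even, and $\lambda^*$ exists and is unique. Moreover,
\[
\gamma'(\lambda^*)=v^*>0\,,\quad\ \sigma^2:=\gamma''(\lambda^*)>0\,,\quad\
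\cA_{\pm\lambda^*}\chi_{\pm\lambda^*}=\pm v^*\,,\quad\ \chi_{\pm\lambda^*}'\asymp1\,.
\]
\end{lemma}

\begin{proof}
The operators in \eqref{eq:eigen} for $\lambda$ and $-\lambda$ are adjoint on $\R/\Z$, so pairing their positive eigenfunctions shows that $\gamma$ is even. Evaluating \eqref{eq:eigen} at the extrema of $\psi$ gives $\min g\le\gamma(\lambda)-\lambda^2/2\le\max g$. Thus $\gamma(\lambda)/\lambda$ attains its minimum on $(0,\infty)$, and $\gamma'(\lambda)=\gamma(\lambda)/\lambda>0$ at each of its critical points there.

Differentiating $\frac12(\log h_\lambda)''+\frac12((\log h_\lambda)')^2+g=\gamma(\lambda)$ once and twice in $\lambda$, we get
\[
\cA_\lambda\chi_\lambda=\gamma'(\lambda)\,,\qquad \cA_\lambda(\partial_\lambda\chi_\lambda)+(\chi_\lambda')^2=\gamma''(\lambda)\,.
\]
Suppose $\gamma'(\lambda)\ne0$. By the first identity, $\chi_\lambda'$ has slope $2\gamma'(\lambda)$ at each of its zeros. A periodic function cannot cross zero in one direction only, so $\chi'_\lambda$ has no zeros. Its mean is $1$, so it is positive. The second identity, at a minimum of the periodic function $\partial_\lambda\chi_\lambda$, now gives $\gamma''(\lambda)>0$. In particular every critical point of $\gamma(\lambda)/\lambda$ in $(0,\infty)$ is a strict local minimum, so there is only one. Taking $\lambda=\pm\lambda^*$ gives the remaining claims.
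\end{proof}

Write $h,\chi,\cA$ for $h_{\lambda^*},\chi_{\lambda^*},\cA_{\lambda^*}$. We use two coordinates, each within $O(1)$ of $-v^*t-x$:
\[
z(t,x)=-v^*t-\chi(x)\,,\qquad \tz(t,x)=-v^*t-\chi_{-\lambda^*}(x)\,.
\]
Note that $e^{\gamma^*t}h(x)\asymp e^{-\lambda^*z(t,x)}$.

Under $\bP^x$, let $Y$ be the diffusion with generator $\cA$ started at $x$. By It\^o's formula, $e^{\int_0^s(g(B_r)-\gamma^*)dr}h(B_s)/h(B_0)$ is the stochastic exponential of $\int(\log h)'(B)\,dB$. So (b) and Girsanov's theorem yield
\begin{equation}\label{eq:tilt}
\E^x\sum_{v\in\cN_s}e^{-\gamma^*s}h\big(X_s^{(v)}\big)\Phi\big(X^{(v)}\big)=h(x)\,\bE^x\big[\Phi(Y)\big]\,.
\end{equation}
By Lemma~\ref{lem:eigen}, for every $t\in\R$ the process $s\mapsto z(t-s,Y_s)$ is a martingale with quadratic variation $\int_0^s\chi'(Y_r)^2dr\asymp s$.

\subsection{Two elementary estimates}
The first is the only barrier estimate that we need.

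\begin{lemma}\label{lem:ruin}
Let $\xi$ be a continuous martingale with $\xi_0=b\ge0$ and $\langle\xi\rangle_s\asymp s$, and let $\tau$ be its hitting time of $0$. Then for all $s>0$,
\[
\bP(\tau>s)\le\frac{Cb}{\sqrt s}\,,\qquad \bE[\xi_s;\tau>s]=b\,,\qquad \bE[\xi_s^2;\tau>s]\le b^2+Cb\sqrt s\,.
\]
\end{lemma}

\begin{proof}
For the first claim, write $\xi$ as a time-changed Brownian motion and apply the reflection principle. The other two follow by optional stopping, since $\bE\langle\xi\rangle_{s\wedge\tau}\le C\int_0^s\bP(\tau>r)\,dr$.
\end{proof}

The second will give the positivity of both $\nu$ and $\Theta$.

\begin{lemma}\label{lem:F}
For every $K>0$ there is $F\in C^2(\R)$, positive near $+\infty$, such that
\[
0\le F(y)\le y_+\qquad\text{and}\qquad Ke^{-\lambda^*y}\big(F(y)+F(y)^2\big)\le F''(y)\le1\,.
\]
\end{lemma}

\begin{proof}
Let $F=0$ on $(-\infty,y_0]$ and $F(y_0+y)=y^3/(1+y)^2$ for $y\ge0$. Then $F''(y_0+y)=6y/(1+y)^4\le 1$, and this is at least $Ke^{-\lambda^*(y_0+y)}(y+y^2)$ for all $y\ge0$ if $y_0>0$ is large.
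\end{proof}

\section{Estimates on the right tail at the diffusive scale}\label{sec:tail}

By periodicity, we may keep the level to be exceeded in $[0,1]$ and move the starting point instead. For $a\in[0,1]$, define
\[
u(t,x)=\P^x(M_t>a)\,,\qquad w(t,x)=\frac{u(t,x)}{e^{\gamma^*t}h(x)}\,,\qquad
f_t(\zeta)=t\,w\big(t,-v^*t-\zeta\sqrt t\,\big)\,.
\]
We write $u_a,w_a$ when $a$ needs to be displayed. Constants never depend on $a$. This section proves the following.

\begin{proposition}\label{prop:tail}
We have $f_t\le C$ for $t\ge1$. There is a continuous function $\kappa:[0,1]\to(0,\infty)$, with $\kappa(1)=e^{-\lambda^*}\kappa(0)$, such that
\[
\lim_{t\to\infty}f_t(\zeta)=\kappa(a)\,\zeta_+\,e^{-\zeta^2/(2\sigma^2)}\,,
\]
uniformly in $a$ and locally uniformly in $\zeta\in\R$.
\end{proposition}

By (c), $\partial_tu=Lu-gu^2$, so \eqref{eq:conj} gives
\begin{equation}\label{eq:w}
\partial_tw=\cA w-guw\,.
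\end{equation}
Since $h\ge c$ on $[0,\infty)$, Markov's inequality and \eqref{eq:tilt} with $\Phi=1$ show that $w\le C$. Together with $u\le1$, this yields
\begin{equation}\label{eq:apriori}
u\le C\big(1\wedge e^{-\lambda^*z}\big)\,,\qquad w\le C\big(1\wedge e^{\lambda^*z}\big)\,,\qquad uw\le Ce^{-\lambda^*|z|}\,,
\end{equation}
and the same bounds hold with $\tz$ in place of $z$. Thus \eqref{eq:w} describes diffusion with absorption concentrated near $z=0$.

\subsection{Laplace transforms}
Let $\beta=h_{\lambda^*}h_{-\lambda^*}$, a positive periodic function, and put
\[
\rho(t,x)=\beta(x)w(t,x)=e^{-\gamma^*t}h_{-\lambda^*}(x)u(t,x)\,,\qquad N(t)=\int_\R\rho(t,x)\,dx\,.
\]
By (b), $u$ has Gaussian decay as $x\to-\infty$, so $\rho=O(e^{-\lambda^*|x|})$ on bounded time intervals. Suppose that $G(t,x)$ and its derivatives $\partial_tG,\partial_xG,\partial_x^2G$ are $O(e^{\lambda^*|x|/2})$ on such intervals. Since $L$ is symmetric, integration by parts and \eqref{eq:conj} give
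\begin{equation}\label{eq:test}
\frac d{dt}\int\rho\,G\,dx=\int\rho\,\big(\partial_t+\cA_{-\lambda^*}-gu\big)G\,dx\,.
\end{equation}
By \eqref{eq:conj} and Lemma~\ref{lem:eigen}, the operator $\partial_t+\cA_{-\lambda^*}$ annihilates $1$, $\tz$, and
\[
G_\eta(t,x):=e^{-(\gamma(\lambda^*+\eta)-\gamma^*)t}\,\frac{h_{-\lambda^*-\eta}(x)}{h_{-\lambda^*}(x)}\,,\qquad|\eta|\le\lambda^*/4\,.
\]
For each of these choices of $G$, therefore,
\begin{equation}\label{eq:identity}
\int(\rho\,G)(t,x)\,dx=\int_{\{s\le t\}}G\,d\mu\,,
\end{equation}
where $\mu$ is the signed measure on $[0,\infty)\times\R$ given by
\[
\mu(ds,dx)=\rho(0,x)\,\delta_0(ds)\,dx-(gu\rho)(s,x)\,ds\,dx\,.
\]
The choice $G=1$ shows that $|\mu|$ has total mass at most $2N(0)\le C$, and that
\begin{equation}\label{eq:mutail}
|\mu|(\{s>t\})\le N(t)\,.
\end{equation}

\begin{lemma}\label{lem:laplace}
We have $N(t)\le Ct^{-1/2}$. The integral $\alpha(a):=\int\tz\,d\mu$ converges absolutely, and is a positive continuous function of $a$. For fixed $\theta\in\R$ and $\eta=\theta/\sqrt t$,
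\begin{equation}\label{eq:odd}
\lim_{t\to\infty}\sqrt t\int\rho\,(G_\eta-G_{-\eta})(t,x)\,dx=2\theta\,\alpha(a)\qquad\text{uniformly in }a\,.
\end{equation}
\end{lemma}

\begin{proof}
Here $t$ is large, and constants may depend on $\theta$. Taylor expansion of $\gamma$ and $\log\psi$ in $\lambda$ gives, uniformly in $x\in\R$ and $0\le s\le t$,
\begin{equation}\label{eq:taylor}
G_{\pm\eta}(s,x)=\exp\Big(\pm\eta\tz-\frac{\sigma^2\theta^2s}{2t}+O\big(t^{-1}+st^{-3/2}\big)\Big)\,.
\end{equation}
Let $R=(1+s)^{1/8}+|\tz|$. For $j=1,2$ we have
\begin{equation}\label{eq:I}
I_j(t):=\int_{\{s\le t\}}R^je^{|\eta\tz|}\,d|\mu|\le C+C\int_{\{s\le t\}}(1+s)^{j/8}\,d|\mu|\,.
\end{equation}
Indeed, both densities in the definition of $\mu$ are $O(e^{-\lambda^*|\tz|})$, by \eqref{eq:apriori} and since $\rho(0,x)=0$ for $x\le0$. So the region $|\tz|>(1+s)^{1/8}$ contributes $O(1)$, and elsewhere $|\eta\tz|\le C$.

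\emph{The mass.} Take $\theta=-1$. By \eqref{eq:taylor}, $G_\eta-1\le Ct^{-1/2}Re^{|\eta\tz|}$ for $s\le t$, and at $s=0$ the same bound holds for $|G_\eta-1|$. Since $\mu$ is negative on $\{s>0\}$, \eqref{eq:identity} implies
\[
\int\rho\,(1-G_\eta)(t,x)\,dx\le Ct^{-1/2}I_1(t)\,.
\]
Where $\tz(t,x)\ge-t^{1/4}$, \eqref{eq:taylor} gives $G_\eta(t,x)\le e^{-\sigma^2/2+o(1)}\le1-c$. The integral of $\rho(1+G_\eta)$ over the remaining $x$ is $O(e^{-ct^{1/4}})$, by \eqref{eq:apriori}. Hence
\begin{equation}\label{eq:mass}
N(t)\le Ct^{-1/2}\big(1+I_1(t)\big)\,.
\end{equation}
As $|\mu|$ has bounded mass, \eqref{eq:I} gives $I_1(t)\le Ct^{1/8}$, so $N(t)\le Ct^{-3/8}$. By \eqref{eq:mutail} it follows that $\int(1+s)^{1/4}d|\mu|\le C$. Thus $I_1(t)\le I_2(t)\le C$ for every fixed $\theta$, and \eqref{eq:mass} improves to $N(t)\le Ct^{-1/2}$.

\emph{The limit.} For general $\theta$ and $s\le t$, \eqref{eq:taylor} gives
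\[
\big|\sqrt t\,(G_\eta-G_{-\eta})-2\theta\tz\big|\le C\Big(\frac{Rs}t+\frac{R^2}{\sqrt t}\Big)e^{|\eta\tz|}\le Ct^{-1/8}R^2e^{|\eta\tz|}\,,
\]
where we used $s/t\le(s/t)^{1/8}\le Rt^{-1/8}$. Also, the bound on $I_2$ for $\theta=0$ shows that
\[
\int_{\{s>t\}}|\tz|\,d|\mu|\le t^{-1/8}\int R^2\,d|\mu|\le Ct^{-1/8}\,.
\]
These two estimates, \eqref{eq:identity} and $I_2(t)\le C$ prove \eqref{eq:odd}. The second one, with \eqref{eq:identity} for $G=\tz$, also gives
\begin{equation}\label{eq:alpha}
\alpha(a)=\lim_{t\to\infty}\int(\rho\,\tz)(t,x)\,dx\qquad\text{uniformly in }a\,.
\end{equation}
By (b), $M_t$ has no atoms. So the integral in \eqref{eq:alpha} is continuous in $a$ by dominated convergence, and $\alpha$ is continuous too.

\emph{Positivity.} Take $F$ from Lemma~\ref{lem:F} with $K$ large. By \eqref{eq:test} and \eqref{eq:apriori},
\[
\frac d{dt}\int\rho\,F(\tz)\,dx=\int\rho\,\Big(\tfrac12(\chi_{-\lambda^*}')^2F''(\tz)-guF(\tz)\Big)dx\ge0\,.
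\]
Thus for $t\ge1$ we have $\int(\rho\,\tz_+)(t,x)\,dx\ge\int(\rho\,F(\tz))(1,x)\,dx$, which is positive because $u(1,\cdot)>0$. On the other hand, $\int(\rho\,\tz_-)(t,x)\,dx\le t^{1/4}N(t)+o(1)\to0$ by \eqref{eq:apriori}. So $\alpha(a)>0$ by \eqref{eq:alpha}.
\end{proof}

\subsection{Regularity}
To pass from transforms to pointwise values we need compactness. We get it by the classical coupling method for gradient estimates (see, e.g.,~\cite{Cranston}).

\begin{lemma}\label{lem:reg}
For $t\ge1$ and $\zeta,\zeta'\in\R$,
\[
f_t(\zeta)\le C\,,\qquad |f_t(\zeta)-f_t(\zeta')|\le C\big(|\zeta-\zeta'|+t^{-1/4}\big)\,.
\]
\end{lemma}

\begin{proof}
Since $w$ is bounded, \eqref{eq:w} and It\^o's formula give
\begin{equation}\label{eq:ito}
w(t,x)=\bE^x\Big[w(t-\tau,Y_\tau)-\int_0^\tau(guw)(t-s,Y_s)\,ds\Big]
\end{equation}
for any stopping time $\tau$ bounded by a constant smaller than $t$. In particular, $S(t):=\sup_xw(t,x)$ is nonincreasing. Fix $t\ge1$ and let $\ell=t^{1/4}$.

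For $r\in[t/2,t]$, apply \eqref{eq:ito} to $w(r,x)$, stopping as soon as $z(r-s,Y_s)\le-\ell$ or $s=t/4$. By \eqref{eq:apriori} and Lemma~\ref{lem:ruin},
\begin{equation}\label{eq:boundary}
w(r,x)\le CS(t/4)\,\frac{z(r,x)_++\ell}{\sqrt t}+Ce^{-\lambda^*\ell}\,.
\end{equation}

Now let $Y,Y'$ be independent copies of the diffusion, started at $x>x'$. Put
\[
\xi_s=z(t-s,Y_s)\,,\qquad D_s=z(t-s,Y_s')-\xi_s=\chi(Y_s)-\chi(Y'_s)\,.
\]
Then $D$ is a martingale with $\langle D\rangle_s\asymp s$ and $0<D_0\le C|x-x'|$. Let $\tau$ be the first time at which $D_s=0$, or $\xi_s\le\ell$, or $s=t/2$, and apply \eqref{eq:ito} to both copies. Before $\tau$ both have $z>\ell$, so the integral terms are $O(te^{-\lambda^*\ell})$. For $\Delta=|w(t-\tau,Y_\tau)-w(t-\tau,Y_\tau')|$ there are three cases.
\begin{itemize}
\item If $D_\tau=0$, then $Y_\tau=Y_\tau'$ and $\Delta=0$.
\item If $\xi_\tau\le\ell$, then $\Delta\le CS(t/4)(D_\tau+\ell)/\sqrt t+Ce^{-\lambda^*\ell}$ by \eqref{eq:boundary}.
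\item Otherwise $D$ stays positive up to time $t/2$. This has probability at most $CD_0/\sqrt t$ by Lemma~\ref{lem:ruin}, and $\Delta\le S(t/4)$.
\end{itemize}
Since $D_\tau\ge0$ and $\bE D_\tau=D_0$, we conclude that
\begin{equation}\label{eq:lip}
|w(t,x)-w(t,x')|\le CS(t/4)\Big(\frac{|x-x'|}{\sqrt t}+t^{-1/4}\Big)+Ct^{-2}\,.
\end{equation}

It remains to show that $S(t)\le C/t$. Let $\delta>0$. As $N(t)\le Ct^{-1/2}$, every interval of length $\delta\sqrt t$ contains a point where $w(t,\cdot)\le C/(\delta t)$. So by \eqref{eq:lip},
\[
S(t)\le\frac C{\delta t}+C\big(\delta+t^{-1/4}\big)S(t/4)+Ct^{-2}\,.
\]
Fixing $\delta$ small, we obtain $tS(t)\le C+\frac12\cdot\frac t4S(\frac t4)$ for all $t$ above some constant. As $S\le C$, iteration shows that $tS(t)$ is bounded.
\end{proof}

\subsection{Exact asymptotics}

\begin{proof}[Proof of Proposition~\ref{prop:tail}]
Let $\bar\beta=\int_0^1\beta$, and define
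\begin{equation}\label{eq:kappa}
\kappa(a)=\sqrt{\frac2\pi}\;\frac{\alpha(a)}{\sigma^3\bar\beta}\,,
\end{equation}
which is positive and continuous. Take any sequences $t_n\to\infty$ and $a_n\to a$. By Lemma~\ref{lem:reg} and the Arzel\`a--Ascoli argument, a subsequence of the corresponding functions $f_{t_n}$ converges locally uniformly to a continuous function $f$. It suffices to show that $f(\zeta)=\kappa(a)\zeta_+e^{-\zeta^2/(2\sigma^2)}$. By \eqref{eq:apriori}, $f_t(\zeta)\le Cte^{\lambda^*\zeta\sqrt t}$, so $f=0$ on $(-\infty,0]$.

Let $\eta=\theta/\sqrt t$. Substituting $x=-v^*t-\zeta\sqrt t$ and using \eqref{eq:taylor},
\[
\sqrt t\int(\rho\,G_\eta)(t,x)\,dx=(1+o(1))\,e^{-\sigma^2\theta^2/2}\int\beta\big(-v^*t-\zeta\sqrt t\,\big)f_t(\zeta)e^{\theta\zeta}\,d\zeta\,.
\]
For $\theta<0$ this stays bounded as $t\to\infty$, since $f_t(\zeta)\le C(1\wedge te^{\lambda^*\zeta\sqrt t})$. By \eqref{eq:odd}, it then stays bounded for $\theta>0$ as well. Since $|\theta|$ is arbitrary, large $|\zeta|$ make a uniformly small contribution to each of these integrals. On compact sets, the rapidly oscillating factor $\beta$ converges weakly to $\bar\beta$. We may therefore pass to the limit in \eqref{eq:odd}, and find that for all $\theta\ne0$,
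\[
\int_\R\big(f(\zeta)-f(-\zeta)\big)e^{\theta\zeta}\,d\zeta=\frac{2\alpha(a)}{\bar\beta}\,\theta e^{\sigma^2\theta^2/2}
=\int_\R\kappa(a)\,\zeta e^{-\zeta^2/(2\sigma^2)}e^{\theta\zeta}\,d\zeta\,.
\]
Uniqueness of the two-sided Laplace transform identifies $f$.

Finally, $u_1(t,x)=u_0(t,x-1)$ by periodicity. Hence $w_1(t,x)=e^{-\lambda^*}w_0(t,x-1)$, and so $\kappa(1)=e^{-\lambda^*}\kappa(0)$.
\end{proof}

\section{Proof of the main results}\label{sec:main}

For $v\in\cN_s$, let
\[
H_v=z\big(-s,X_s^{(v)}\big)=v^*s-X_s^{(v)}+O(1)\,,\qquad \omega_v=e^{-\gamma^*s}h\big(X_s^{(v)}\big)\asymp e^{-\lambda^*H_v}\,,
\]
suppressing the dependence on $s$, and define
\[
W_s=\sum_{v\in\cN_s}\omega_v\,,\qquad Z_s=\sum_{v\in\cN_s}\omega_vH_v\,,\qquad Q_s=\sum_{v\in\cN_s}\omega_vH_v^2\,.
\]
The first two are the additive and derivative martingales. We treat them by the usual truncation (see~\cite{Kyprianou,RSY}).

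\begin{lemma}\label{lem:mart}
Under $\P^x$, the families $(\sqrt s\,W_s)_{s\ge1}$ and $(Q_s/\sqrt s)_{s\ge1}$ are tight. Almost surely, $W_s\to0$, $\min_{v\in\cN_s}H_v\to\infty$, and $Z_s$ converges to a limit $\Theta\in(0,\infty)$.
\end{lemma}

\begin{proof}
For $b>-z(0,x)$, let $\cN_s^b$ consist of those $v\in\cN_s$ along whose ancestral path $H$ has stayed above $-b$. By \eqref{eq:tilt} and the branching property, $W$ is a nonnegative martingale, so almost surely it is bounded and converges. Since $\omega_v\asymp e^{-\lambda^*H_v}$, the probability that $\cN_s^b=\cN_s$ for all $s$ tends to $1$ as $b\to\infty$.

Apply \eqref{eq:tilt}, and Lemma~\ref{lem:ruin} with $\xi_s=b+z(-s,Y_s)$. For $j=0,1,2$ and $s\ge1$,
\[
\E^x\sum_{v\in\cN_s^b}\omega_v(b+H_v)^j=h(x)\,\bE^x\big[\xi_s^j;\tau>s\big]\le C_{b,x}\,s^{(j-1)/2}\,.
\]
The cases $j=0,2$ give the tightness. In particular the limit of $W_s$ is $0$, which forces $\min_vH_v\to\infty$. For $j=1$ the expectation equals $h(x)(b+z(0,x))$ at all times, so by the branching property the sum is a nonnegative martingale. Hence $Z_s$ converges almost surely to some $\Theta\in[0,\infty)$.

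Since $W_s\to0$, adding a constant to all the $H_v$ does not change $\Theta$. Therefore
\begin{equation}\label{eq:Theta}
(\Theta,\P^{x+1})\overset d=(e^{\lambda^*}\Theta,\P^x)\,,\qquad \Theta=e^{-\gamma^*s}\sum_{v\in\cN_s}\Theta^{(v)}\,,
\end{equation}
where, given the process up to time $s$, the $\Theta^{(v)}$ are independent and distributed as $\Theta$ under $\P^{X_s^{(v)}}$. In particular $q(x):=\P^x(\Theta=0)$ is $1$-periodic.

Let $\underline u(t,x)=e^{\gamma^*t}h(x)F(z(t,x))$, with $F$ from Lemma~\ref{lem:F}. If $K$ is large, then $0\le\underline u\le1$ and
\[
L\underline u-\partial_t\underline u=\tfrac12e^{\gamma^*t}h\,(\chi')^2F''(z)\ge g\underline u^2\,,
\]
so $\underline u$ is a subsolution of \eqref{eq:kpp}. By (c), applied on the time interval $[-s,0]$,
\[
\E^x\prod_{v\in\cN_s}\big(1-\omega_vF(H_v)\big)\le1-\underline u(0,x)\,.
\]
On $\{\Theta=0\}$ the product tends to $1$, because $\sum_v\omega_vF(H_v)\le Z_s$ for large $s$. So $q(x)\le1-\underline u(0,x)$ by Fatou's lemma. As $q$ is periodic, and $\underline u(0,\cdot)$ is continuous and positive near $-\infty$, we get $\bar q:=\sup q<1$. Now \eqref{eq:Theta} gives $q(x)\le\E^x[\bar q^{\,|\cN_s|}]$, which tends to $0$ as $s\to\infty$ since $g\ge c$.
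\end{proof}

\begin{proof}[\textbf{Proof of Theorem~\ref{thm:main}}]
By Proposition~\ref{prop:tail}, the formula
\begin{equation}\label{eq:nu}
\nu(a)=e^{\lambda^*a}\kappa(a)\,,\qquad a\in[0,1]\,,
\end{equation}
extends to a positive, continuous, $1$-periodic function. The proposition also provides $\epsilon_t\to0$ such that, for large $t$,
\begin{equation}\label{eq:linear}
|f_r(\zeta)-\kappa(a)\zeta_+|\le\epsilon_t+C\zeta^2\qquad\text{for all }r\ge t/2,\ \zeta\in\R,\ a\in[0,1]\,.
\end{equation}
(Use the convergence for $|\zeta|\le1$, and the bound $f_r\le C$ for $|\zeta|>1$.) We may assume $\epsilon_t\ge t^{-1/2}\log t$. Set $s=\epsilon_tt$ and $r=t-s$, so that $s\to\infty$ and $r/t\to1$.

First restrict $y$ to a compact set; the estimates below are uniform on it. Write $m_t+y=n+a$ with $n\in\Z$ and $a\in[0,1)$. By the branching property and periodicity,
\begin{equation}\label{eq:cut}
\P^x(M_t\le m_t+y)=\E^x\prod_{v\in\cN_s}(1-p_v)\,,\qquad p_v=u_a\big(r,X_s^{(v)}-n\big)\,.
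\end{equation}
The definition of $m_t$ gives $e^{\gamma^*t-\lambda^*n}=t^{3/2}e^{\lambda^*(a-y)}$. Since $h(\cdot-n)=e^{-\lambda^*n}h$, it follows that
\[
p_v=(t/r)^{3/2}e^{\lambda^*(a-y)}\,\omega_v\,\sqrt r\,f_r(\zeta_v)\,,
\]
where $\sqrt r\,\zeta_v=n-X_s^{(v)}-v^*r=H_v+O(\log t)$. By \eqref{eq:linear}, and since $\log t\le\epsilon_t\sqrt t$,
\[
p_v=(t/r)^{3/2}\nu(a)e^{-\lambda^*y}\,\omega_v(H_v)_++O\Big(\epsilon_t\sqrt t\,\omega_v+\frac{\omega_vH_v^2}{\sqrt t}\Big)\,.
\]
The absolute values of the error terms sum to at most a constant times
\[
\epsilon_t\sqrt t\,W_s+\frac{Q_s}{\sqrt t}=\sqrt{\epsilon_t}\,\Big(\sqrt s\,W_s+\frac{Q_s}{\sqrt s}\Big)\,,
\]
which tends to $0$ in probability by Lemma~\ref{lem:mart}. As $\min_vH_v\to\infty$, that lemma also gives $\sum_v\omega_v(H_v)_+\to\Theta$ and $\max_v\omega_v(H_v)_+\to0$. Hence, in probability,
\[
\sum_{v\in\cN_s}p_v-\Theta\,\nu(m_t+y)e^{-\lambda^*y}\to0\,,\qquad\max_{v\in\cN_s}p_v\to0\,.
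\]
Since $|\prod_v(1-p_v)-e^{-\sum_vp_v}|\le\sum_vp_v^2$, bounded convergence in \eqref{eq:cut} proves the claimed limit, uniformly for $y$ in compact sets.

Because $0<\Theta<\infty$ and $\nu\asymp1$, the expectation in the theorem tends to $0$ as $y\to-\infty$ and to $1$ as $y\to+\infty$, uniformly in $t$. As $\P^x(M_t\le m_t+y)$ is monotone in $y$, the convergence is uniform on $\R$, and $M_t-m_t$ is tight as $t\to\infty$. If $m_{t_n}$ has constant fractional part, then the expectation does not depend on $n$, and convergence in distribution follows.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary~\ref{cor:wave}}]
The first relation in \eqref{eq:Theta} gives $U(t+1/v^*,x)=U(t,x+1)$. The second gives $1-U(t+s,x)=\E^x\prod_{v\in\cN_s}(1-U(t,X_s^{(v)}))$, so by (c), $U$ solves \eqref{eq:kpp} and $|\partial_xU|\le C$. For $n\in\Z$ we have $u(t,x-n)=\P^x(M_t>n)$. Thus Theorem~\ref{thm:main}, with $y=n-m_t$, shows that for each $x\in[0,1]$,
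\[
\sup_{n\in\Z}\big|u(t,x-n)-U(m_t/v^*,x-n)\big|\to0\,.
\]
For $t\ge1$ the left side is Lipschitz in $x$, uniformly in $t$. The convergence is therefore uniform over $x\in[0,1]$.
\end{proof}

\end{document}
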